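\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{When Should a Search Algorithm Induce Equal Prices?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform ranks sellers according to their prices and wants to maximize industry profit. For two sellers, uniform match values and small search costs, Chen, Huang and Lian (2025) show that it induces equal prices below a threshold search cost, induces unequal prices above it, and never attains the first best. We relax all three restrictions. For the uniform duopoly we cover every search cost. There are five regimes: equal prices are optimal on two disjoint intervals, and the first best is attained when search is expensive. For every smooth log-concave density, we give an exact condition for a duopoly to attain the first best, and we prove that at low search costs equal prices are optimal if and only if there are exactly two sellers. With three or more sellers, price dispersion strengthens the punishment of being ranked last. The duopoly threshold rule itself fails for some log-concave densities.
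\end{abstract}

\section{Introduction}

Sellers value a high position in a platform's ranking. A platform can therefore sustain a price by threatening to demote any seller who departs from it. \citet{CHL}, henceforth CHL, call such an arrangement a contract and ask which contract maximizes industry profit.

Their Theorem 1 assumes two sellers, uniform match values, and a search cost small enough that prices stay below the consumer's reservation value $A$. Let $\bar p$ be the highest common price that the platform can sustain, and let $p^*$ be the common price that a cartel would choose. The theorem says that the optimal contract has the common price $\bar p$ when $\bar p\le p^*$, that it has unequal prices when $\bar p>p^*$, and that it never earns the profit of an integrated seller. We ask: \textit{(i) what is the optimal contract when the search cost is unrestricted, and (ii) which conclusions survive with other distributions and more sellers?}

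Theorem \ref{thm:uniform} answers question (i) for uniform match values. The two regimes of CHL are the first of five. As the search cost rises further, prices become equal again, at $A$. One price then jumps above $A$, so that the expensive product sells only when it is ranked first. Finally the platform attains the first best. Price dispersion is thus not monotone in the search cost.

For question (ii), we allow any smooth log-concave density and any number of sellers. With two sellers, Proposition \ref{prop:fb} gives a necessary and sufficient condition for the first best to be attainable. Theorem \ref{thm:two} shows that equal prices remain optimal at low search costs and unequal prices remain optimal when $\bar p>p^*$ and $p^*<A$. It also shows that $\bar p\le p^*$ no longer guarantees equal prices.

With three or more sellers, the conclusion for low search costs is reversed. Theorem \ref{thm:many} shows that throughout the range $p^*<A$, with at most one exceptional search cost, no common price is optimal. The reason is that the platform can now choose the order of a deviator's rivals. A cheap rival in first place keeps consumers from walking down the list, and expensive rivals in the middle make the walk less rewarding. A small price difference therefore relaxes the incentive constraints to first order, at no first-order cost in profit.

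\paragraph{Related Literature} The closest paper is CHL. We take from it the model, the reduction to contracts, and the description of implementable duopoly prices. Price-dependent steering is also studied by \citet{BS}. \citet{FFKT} allow many sellers, of whom one is made prominent, and characterize the implementable common prices with a ``dictator'' mechanism that resembles a contract. \citet{LL} design consumer-optimal personalized rankings that do not depend on prices, also within symmetric equilibria. Our question is whether a profit-maximizing platform wants a common price at all.

The consumer's problem builds on \citet{Weitzman}, and the market on \citet{Wolinsky} and \citet{CDK}. Threshold rules for a prescribed order of inspection are due to \citet{BFLL}; we derive the case that we need. \citet{Petrikaite} shows that a multiproduct firm gains from making a second product costly to inspect and charging more for the first. The first best in Proposition \ref{prop:fb} has this form. What we add is the condition under which independent sellers accept it.

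Section \ref{sec:model} sets out the model, and Section \ref{sec:impl} describes implementable prices. Section \ref{sec:opt} states the results on optimal contracts. Section \ref{sec:disc} discusses what remains open. Proofs are in the appendices.

\section{The Model}\label{sec:model}

There are $n\ge2$ sellers with zero costs and a unit mass of consumers with unit demand. Buying from seller $i$ yields $u_i-p_i$, and the outside option yields zero. The match values $u_i$ are independent draws from a distribution $F$ on $[0,1]$. We write $S=1-F$ and maintain the following assumption.

\begin{assumption}\label{as}
$F$ has a density $f$ that is positive, continuously differentiable and log-concave on $(0,1)$.
\end{assumption}

The platform commits to a search algorithm, which assigns to each price vector a lottery over rankings. Sellers then set prices simultaneously, and we consider pure-strategy equilibria. For $n=2$ this is the model of CHL.

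\subsection{Sequential Search}

A consumer sees the prices and her ranking, and inspects sellers in that order. The first inspection is free and each later one costs $s$. She may stop at any time and take her best option so far. She stops optimally and continues when indifferent.

Let $V(v)=\E(u-v)_+$ and define $A$ by $V(A)=s$. We take $0<s<\E u$, that is, $0<A<1$. At higher search costs, no consumer inspects a second product at positive prices.

\begin{lemma}[Last Place]\label{lem:last}
Suppose that one seller charges $x=p-\Delta$ and all others charge $p$. There are continuous functions $b_0(\Delta),\dots,b_{n-2}(\Delta)$, independent of $p$, with the following properties. Write $b=b_{n-2}$.
\begin{enumerate}
\item If $\Delta\le0$, all $b_j$ equal $A+\Delta$. If $\Delta>0$, then $A<b_{n-2}<\dots<b_0=A+\Delta$.
\item Each $b_j$ strictly increases with $\Delta$ and strictly decreases with $s$, and $b_j-\Delta$ is nonincreasing in $\Delta$.
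\item The seller's demand is lowest when it is ranked last, where it equals
\begin{equation}\label{eq:L}
L(x,p)=\mathbf 1\{b\ge p\}\int_p^\infty\omega_\Delta(v)\,dv,\qquad
\omega_\Delta(v)=f(v-\Delta)\prod_{j=0}^{n-2}F(\min\{v,b_j\}).
\end{equation}
\item If the first-ranked rival charges $p-\eps$ instead, last-place demand is given by \eqref{eq:L} with $F(\min\{v,b\}-\eps)$ as the factor for $j=n-2$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:search}. For two sellers, \eqref{eq:L} reads
\begin{equation}\label{eq:L2}
L(x,p)=\mathbf 1\{x\le A\}\int_x^1F(\min\{u,A\}-x+p)f(u)\,du.
\end{equation}

\subsection{Search Algorithms and Contracts}

A \emph{contract} consists of a price vector and a lottery over rankings. A seller who deviates alone receives the ranking that is worst for it at the new prices. The contract is \emph{implementable} if no seller gains by deviating. No algorithm can punish more severely, so the equilibrium outcomes of search algorithms are exactly the implementable contracts. This is the argument of Proposition 1 in CHL.

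A contract is \emph{seller-optimal} if it maximizes industry profit $J$ among implementable contracts. The \emph{first best} maximizes $J$ without incentive constraints. With two sellers we write a contract as $(h,l,\alpha)$, where $h\ge l$ are the prices and $\alpha$ is the probability that the seller charging $h$ comes first.

\section{Implementable Prices}\label{sec:impl}

Define
\[
m(p)=\max_x\,xL(x,p),\qquad R(p)=p\bigl(1-F(p)^n\bigr).
\]
We call a maximizer in $m(p)$ a \emph{best deviation}. Let $p^*$ maximize $R$, and let $p^m<p^*$ maximize $pS(p)$. At a common price $p$, industry profit is
\[
\rho(p)=\begin{cases}R(p),&p\le A,\\ pS(p),&p>A,\end{cases}
\]
because a consumer without an acceptable product keeps searching if and only if $p\le A$.

\begin{proposition}\label{prop:common}
A common price $p$ is implementable if and only if $nm(p)\le\rho(p)$. There is a most profitable implementable common price, and its profit is positive.
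\end{proposition}

The proof is in Appendix \ref{app:impl}. For two sellers we also use the following form of Proposition 2 in CHL.

\begin{lemma}\label{lem:two}
Let $n=2$. The prices and profits of every implementable contract satisfy
\begin{equation}\label{eq:relax}
\Pi_h\ge m(l),\qquad \Pi_l\ge m(h),\qquad \frac{\Pi_h}{h}+\frac{\Pi_l}{l}\le Q(h,l):=1-F(h)F(l).
\end{equation}
Conversely, if $h\le A$ and \eqref{eq:relax} holds with equality in the last constraint, then some $\alpha$ implements these prices and profits.
\end{lemma}

\begin{proof}
The first two inequalities are the incentive constraints, and total demand is at most $Q$. If $h\le A$, total demand equals $Q$ in both orders. As $\alpha$ varies, the demand at price $h$ then covers $[L(h,l),\,Q-L(l,h)]$. By \eqref{eq:relax}, this interval contains $\Pi_h/h$.
\end{proof}

For $n=2$, formula \eqref{eq:L2} shows that $m$ is continuous, positive and nondecreasing. Let $\bar p$ be the largest $p$ with $2m(p)\le R(p)$. Then $2m(\bar p)=R(\bar p)$, and $\bar p>p^*$ if and only if $2m(p^*)<R(p^*)$. Condition \eqref{eq:relax} also gives
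\begin{equation}\label{eq:J}
J\le hQ(h,l)-(h-l)\,m(h)/l.
\end{equation}

\section{Optimal Contract}\label{sec:opt}

The results of this section are proved in Appendix \ref{app:main}.

\subsection{Seller Optimal Contract: First Best}

Let $q_A$ maximize $(q-AS(A))S(q)$. It is the monopoly price when each consumer who declines to buy is worth $AS(A)$ elsewhere.

\begin{proposition}[First Best]\label{prop:fb}
Let $n=2$. Every first-best contract has $h>l$ and $\alpha=1$. The first best is attainable if and only if
\begin{equation}\label{eq:fb}
\frac1A\ \ge\ \frac{f(A)}{S(A)}+\frac{f(q_A)}{F(q_A)}.
\end{equation}
In that case, the unique seller-optimal contract is $(q_A,A,1)$.
\end{proposition}

A seller who is always second cannot be punished, so its price must be a best reply. An integrated firm would like that price to be higher. The conflict disappears only when both would choose $A$, beyond which the product is never inspected. Condition \eqref{eq:fb} fails when $A\ge p^m$. Since $q_A\ge p^m$, it holds for all sufficiently small $A$.

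\subsection{Seller Optimal Contract: Every Search Cost}

\begin{theorem}\label{thm:uniform}
Let $n=2$ and let $F$ be uniform, so that $A=1-\sqrt{2s}$. There are thresholds $0<s_1<s_2<s_3<s_4<1/2$ such that the seller-optimal contracts are as follows.
\begin{enumerate}
\item If $s\le s_1$, the contract is $(\bar p,\bar p,1/2)$.
\item If $s_1<s<s_2$, then $l<h\le A$ and $\alpha>1/2$. The price $h$ maximizes
\[
h-h^3+\bigl(h^{3/2}-m(h)^{1/2}\bigr)_+^2
\]
over $(0,A]$, the other price is $l=\sqrt{m(h)/h}$, and $\Pi_l=m(h)$.
\item If $s_2\le s<s_3$, both prices equal $A$, and $\alpha=1/2$ implements them.
\item If $s_3<s<s_4$, then $l\le A<h$, $\alpha>1/2$ and $\Pi_l=m(h)$.
\item If $s\ge s_4$, the contract is $\bigl((1+A-A^2)/2,\,A,\,1\bigr)$.
\end{enumerate}
At $s=s_3$, contracts of forms 3 and 4 are both optimal. The first best is attained if and only if $s\ge s_4$.
\end{theorem}

The thresholds $s_1\approx0.045$, $s_2\approx0.103$ and $s_4\approx0.230$ solve $\bar p=p^*$, $m(A)=A^3$ and $2A^3-A^2-3A+1=0$, respectively. The proof places $s_3$ between $0.110$ and $0.155$.

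Parts 1 and 2 contain Theorem 1 of CHL, and our proof does not rely on that theorem. In part 3, the platform would like both prices to be higher, but a price above $A$ loses every sale from second place. In part 4, $A$ is so low that the platform accepts this loss for one seller.

\subsection{Seller Optimal Contract: General Distributions and Many Sellers}

\begin{theorem}\label{thm:two}
Let $n=2$.
\begin{enumerate}
\item For all sufficiently small $s$, the unique seller-optimal contract is $(\bar p,\bar p,1/2)$.
\item If $p^*<A$ and $\bar p>p^*$, no contract with a common price is seller-optimal.
\item For some $F$ satisfying Assumption \ref{as} and some $s$, we have $\bar p<p^*<A$ and yet no contract with a common price is seller-optimal.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:many}
Let $n\ge3$, and let $p$ be a most profitable implementable common price. Some implementable contract, in which one seller is cheaper than the rest, earns strictly more than $\rho(p)$, except possibly in the following cases:
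\[
\text{(a) } p=A\le p^*;\qquad \text{(b) } p=p^m>A;\qquad \text{(c) } p=p^*<A\text{ and }nm(p^*)=R(p^*).
\]
Case (c) arises for at most one $s$. Hence for every $s\in(0,V(p^*))$, with at most one exception, no contract with a common price is seller-optimal.
\end{theorem}

\begin{corollary}
Fix $F$ and $n$. For all sufficiently small $s$, a common price is seller-optimal if and only if $n=2$.
\end{corollary}

To see the idea behind Theorem \ref{thm:many}, suppose that the incentive constraints bind at $p$. Raise all prices by $\eps/n$, and then cut the price of seller 1 by $\eps$. The average price is unchanged, and so is profit to first order.

Let $M$ be the effect of the rivals' common price on a deviator's profit, and let $\gamma$ be the effect of the first-ranked rival's price alone. If seller 1 is put first whenever another seller deviates, the sum of the deviation profits changes by about $(M-(n-1)\gamma)\eps$. With one rival, $\gamma=M$ and nothing is gained. With several rivals, the first matters more than the average one, so the sum falls. The platform uses this slack to move the price level. Much of the proof deals with the facts that the best deviation need not be unique and may lie at a kink of demand.

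\section{Discussions}\label{sec:disc}

For $n\ge3$ we show that common prices can be improved upon, but we do not compute the best contract with unequal prices. Nor do we decide when a common price is in fact optimal in cases (a)--(c). The argument uses the platform's control of the whole order of inspection, so it does not cover consumers who may skip positions.

For two sellers and a general density, part 3 of Theorem \ref{thm:two} shows that comparing $\bar p$ with $p^*$ is not enough to determine the form of the contract. We leave open which densities, besides the uniform, obey that rule. Throughout, as in CHL, sellers play pure strategies and the platform selects the equilibrium.

\appendix

\section{The Sequential Search Problem}\label{app:search}

\subsection{Preliminaries}

We use the theorem of \citet{Prekopa}: integrating out some variables of a log-concave function leaves a log-concave function. Thus $F$, $S$ and $1-F^n$ are log-concave, and $pS(p)$ and $R(p)$ are strictly log-concave. The density $f$ is bounded.

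Since $S(u)/f(u)=\int_0^{1-u}f(u+y)/f(u)\,dy$, the hazard rate $f/S$ is strictly increasing on $(0,1)$. In the same way, $f/F$ is strictly decreasing. The inequality $nF^{n-1}f/(1-F^n)<f/S$ gives $p^m<p^*$. On $(0,p^m]$ we have $-f'/f\le f/S\le1/u$, so
\begin{equation}\label{eq:uf}
uf(u)\text{ is nondecreasing on }(0,p^m].
\end{equation}

Let $r$ be the left derivative of $\log F$. It equals $f/F$ on $(0,1)$, is continuous on $(0,1]$, and vanishes above $1$. For $w>0$ and every real $t$,
\begin{equation}\label{eq:super}
F(w+t)\le F(w)e^{tr(w)}.
\end{equation}

Demand without search costs is $D^0(x,p)=\int_x^1F(u-x+p)^{n-1}f(u)\,du$. The function $xD^0(x,p)$ is continuously differentiable and strictly log-concave in $x\in(0,1)$. Also $pD^0(p,p)=R(p)/n$, and \eqref{eq:L} gives $L\le D^0$.

\subsection{Proof of Lemma \ref{lem:last}}

Call the seller charging $x$ the deviator, and measure each offer by its surplus plus $p$. The outside option is then worth $p$, a rival offers $u$, and the deviator offers $u+\Delta$. Let $v$ be the best offer in hand. Inspecting a rival pays for itself if $v\le A$, and inspecting the deviator does so if $v\le A+\Delta$.

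Let $\Delta\le0$. A last-ranked deviator is reached exactly when $p$ and all rival offers are at most $A+\Delta$. In that event it is also reached in any other position.

Let $\Delta>0$. When $v\ge A$, sellers behind the deviator are irrelevant. The gain from continuing, with $j$ rivals left before the deviator, is
\[
G_0(v)=V(v-\Delta)-s,\qquad G_j(v)=V(v)-s+\E\bigl[G_{j-1}(\max\{v,u\})_+\bigr].
\]
The zero of $G_0$ is $b_0=A+\Delta$. By induction, $G_j$ is continuous, positive at $A$, strictly decreasing on $[A,b_{j-1}]$, and equal to $V-s<0$ from $b_{j-1}$ on. So it has a unique zero $b_j\in(A,b_{j-1})$, and the consumer continues if and only if $v\le b_j$.

The same induction shows that $G_j(v)$, for $v\le b_j$, strictly rises when $\Delta$ rises or $s$ falls. Hence so does $b_j$. If we subtract $\Delta$ from all offers, an increase in $\Delta$ only worsens the rivals' offers, so $b_j-\Delta$ is nonincreasing. Together with $A<b_j\le A+\Delta$, this gives continuity and parts 1 and 2.

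The thresholds rise along the list. So, for either sign of $\Delta$, a last-ranked deviator with offer $v>p$ sells exactly when $p\le b$ and, for each $j$, the rival $j+1$ places ahead offers at most $\min\{v,b_j\}$. This is \eqref{eq:L}. In an earlier position, some of these conditions weaken to ``the rival offers less than $v$'', and the condition on $p$ also weakens. This proves part 3. Part 4 holds because cutting the first price adds $\eps$ to the first offer and changes no threshold. \qed

\section{Properties of Implementable Prices}\label{app:impl}

\subsection{General Properties}

\begin{lemma}\label{lem:m}
The function $m$ is continuous on $(0,1)$ and nondecreasing on $(0,A]$. Let $p\in(0,1)$ with $m(p)>0$, and let $x=p-\Delta$ be a best deviation.
\begin{enumerate}
\item We have $0<x\le p^m$.
\item If $nm(p)\le R(p)$, then $b(\Delta)\le1$. If also $b(\Delta)=1$, then $\partial_x(xD^0(x,p))>0$.
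\end{enumerate}
\end{lemma}

\begin{proof}
The function $xL(x,p)$ is upper semicontinuous, so $m$ is too. If $b(p-x)\ge p$, a slightly lower $x$ makes the inequality strict, and there $L$ is continuous. So $m$ is also lower semicontinuous. Next write
\begin{equation}\label{eq:Lu}
L(x,p)=\mathbf 1\{b(p-x)\ge p\}\int_x^1\prod_jF\bigl(\min\{u-x+p,\,b_j(p-x)\}\bigr)f(u)\,du.
\end{equation}
For $p\le A$ the indicator is $\mathbf 1\{x\le A\}$, so $L$ and $m$ are nondecreasing in $p$.

The law of $u-x$ given $u>x$ decreases stochastically with $x$. By \eqref{eq:Lu}, $L(x,p)/S(x)$ is therefore nonincreasing in $x$. This gives part 1.

If $b(\Delta)\ge1$, then $x<p$, and $L=D^0$ at all prices up to $x$. So $\partial_x(xD^0)\ge0$, with equality if $b(\Delta)>1$. Equality would make $x$ the unique maximizer of $xD^0$, giving $m(p)>pD^0(p,p)=R(p)/n$. This proves part 2.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:common}} Each seller must earn at least $m(p)$, and a uniformly random ranking gives each $\rho(p)/n$. This proves the first statement.

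The derivative of $xD^0(x,p)$ at $x=p$ is continuous in $p$ and positive for small $p$. Let $p_0$ be a zero of it in $(0,A]$, or let $p_0=A$ if there is none. By log-concavity, $xD^0(x,p_0)\le R(p_0)/n$ for all $x\le A$, so $p_0$ is implementable. A best common price exists because $m$ is continuous and $\rho$ is upper semicontinuous. \qed

\subsection{Results under the Uniform Distribution}

Let $n=2$, let $F$ be uniform, and put $\delta=1-A=\sqrt{2s}$. Then $R(p)=p-p^3$, $p^*=1/\sqrt3$ and $R(p^*)=2p^{*3}$. For $x\le A$ and $q\le1$, formula \eqref{eq:L2} gives
\begin{equation}\label{eq:poly}
L(x,q)=\tilde L(x,q)-\tfrac12\bigl[(q-x)_+^2-\delta^2\bigr]_+,\qquad
\tilde L(x,q)=\tfrac12(1-x)^2+q(1-x)-s.
\end{equation}
It also shows that $L(x,q)\ge q(1-x)$, that $m(q)/q$ is nonincreasing, and that the slope of $m$ is at most $1/4$.

Let $\tilde\pi(x,q)=x\tilde L(x,q)$. This cubic satisfies
\begin{equation}\label{eq:taylor}
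\tilde\pi(x,q)-\tilde\pi(h,q)=-(h-x)\tilde\pi_x(x,q)+(h-x)^2(1+q-x-h/2).
\end{equation}
On $[0,1]$ it rises up to
\[
\tilde x(q)=\tfrac13\Bigl(2+2q-\sqrt{1+2q+4q^2+6s}\Bigr)\le\tfrac13(1+q)
\]
and falls afterwards. The function $\tilde x$ is increasing. The maximum $\tilde m(q)=\tilde\pi(\tilde x(q),q)$ is convex in $q$, and it equals $m(q)$ whenever $q-\delta\le\tilde x(q)\le A$. At $s=0$, the point $\sqrt2-1$ is fixed by $\tilde x$ and satisfies $2\tilde m=R$. Hence $\bar p\ge\sqrt2-1$ for every $s$.

\paragraph{The threshold $s_1$.} The value $m(p^*)$ is nonincreasing in $s$. For $s\in[0.045,0.05]$ it equals $\tilde m(p^*)$ and falls strictly, from above $0.1925$ to below $0.191$. Since $p^{*3}=0.19245\ldots$, there is $s_1\in(0.045,0.05)$ such that $\bar p\le p^*$ if and only if $s\le s_1$.

\paragraph{The threshold $s_2$.} With $c=A(1-A)$,
\begin{equation}\label{eq:atA}
\tilde\pi(A-y,q)=qc+y\bigl[c-q(1-2A)-(1+q-\tfrac32A)y-\tfrac12y^2\bigr].
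\end{equation}
Let $q=A\le0.6$. The maximizing $y$ is at most $A^2/(2-A)<0.26<\delta$, so
\begin{equation}\label{eq:mA}
m(A)=Ac+\max_{y\ge0}\,y\bigl[A^2-(1-\tfrac A2)y-\tfrac12y^2\bigr]\le Ac+\frac{A^4}{4-2A}.
\end{equation}
As $A^3\le(2-A)(1-A)^2$, we get $2m(A)\le R(A)$. The common price $A$ is therefore implementable.

The difference $m(A)-A^3$ equals the maximum in \eqref{eq:mA} minus $A^2(2A-1)$. It is positive for $A\le1/2$. On $[1/2,0.6]$ its derivative is $y(2A+y/2)-(6A^2-2A)<0.35-0.5<0$. It is positive at $A=0.53$ (take $y=0.16$) and negative at $A=0.56$ (use the bound). Let $A_2\in(0.53,0.56)$ be its zero, and put $s_2=V(A_2)$.

\section{Proof of Main Results}\label{app:main}

\subsection*{Proof of Proposition \ref{prop:fb}}

Put $c=AS(A)$. Let $T(q,x)$ be industry profit when the first price is $q$ and the second is $x$. It equals $qS(q)$ if $x>A$, and otherwise
\[
T(q,x)=qQ(q,x)-(q-x)L(x,q).
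\]
In particular, $T(q,A)=qS(q)+cF(q)$. So $T$ has a maximum, which exceeds $p^mS(p^m)$, and every maximizer has $0<x\le A$ and $0<q<1$.

Suppose that a maximizer has $q\le x$. Then $L(x,q)+L(q,x)<D^0(x,q)+D^0(q,x)=Q$. If $q<x$, exchanging the prices raises $T$ by $(x-q)(Q-L(x,q)-L(q,x))$. If $q=x$, moving to $(q+\eps,x-\eps)$ raises it by $\eps(Q-2L)+o(\eps)$. Hence $q>x$. A first-best contract thus uses one order only, and can be implemented only if $x$ is a best deviation against $q$.

\textbf{Necessity.} Let $x$ be such a best deviation, and suppose that $x<A$. By \eqref{eq:L2}, both one-sided derivatives $L_x^\pm$ are less than $-F(q)f(x)$. The seller's optimality gives $L\ge-xL_x^->xF(q)f(x)$. The right derivative of $T$ in $x$ is then
\[
-qF(q)f(x)+L-(q-x)L_x^+>0,
\]
a contradiction. So $x=A$ and $q=q_A$. The left derivative of $xL$ at $A$ is $F(q)S(A)-AF(q)f(A)-AS(A)f(q)$. It must be nonnegative, which is \eqref{eq:fb}.

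\textbf{Sufficiency.} Condition \eqref{eq:fb} implies $A<p^m<q_A$. For $x<\min\{q,A\}$, the bound $L\ge F(q)S(x)$ gives
\[
T(q,x)\le qS(q)+F(q)xS(x)<T(q,A).
\]
So $(q_A,A,1)$ is the unique first best.

Now let $q=q_A$, and write $F,S,r$ without arguments for their values at $q$. By \eqref{eq:fb}, the log-concave function $xS(x)e^{-rx}$ is nondecreasing on $[0,A]$. By \eqref{eq:L2} and \eqref{eq:super}, for $x\le A$ and any rival price $q'$,
\[
xL(x,q')\le xS(x)F(q'+A-x)\le cFe^{r(q'-q)}.
\]
Taking $q'=q$ shows that the second seller, who earns $cF$, does not deviate.

For the first seller, it remains to show $qS\ge cFe^{-r(q-A)}$. Let $\mu=q-c$ and $w=(q-A)/\mu\in(0,1)$. The first-order condition for $q$ is $f(q)/S=1/\mu$. Hence $r\mu=S/F$, and log-concavity of the survival function gives $c\le ASe^w$.

If $S\ge1/e$, it is enough to show $AFe^{w(2-1/F)}\le A+w\mu$. By \eqref{eq:fb}, $\mu\ge AS/F$, so it is enough that $Fe^{w(2-1/F)}\le1+wS/F$. The left side is convex in $w$. The inequality holds at $w=0$, and at $w=1$ it reads $F^2e^{2-1/F}\le1$, which holds for $F\le2/3$.

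If $S<1/e$, put $t=c/\mu$ and $a=A/\mu>t$, so that $w=1+t-a$. Then $te^{-t}\le eS\,ae^{-a}$. This forces $t<1$, and it gives $S\ge te^{-t}\ge t/(1+2t)$. The last inequality is equivalent to $qS\ge cF$. \qed

\subsection*{Proof of Theorem \ref{thm:uniform} when $s\le s_1$}

Here $\bar p\le p^*<A$ and $\delta<1/3$. Maximize $\Pi_h+\Pi_l$ subject to \eqref{eq:relax} and $l\le h\le1$. The feasible set is compact and includes every implementable outcome. The value is at least $R(\bar p)$.

If $h=l$ at a maximizer, then $h=\bar p$ and both sellers earn $R(\bar p)/2$, which requires $\alpha=1/2$. So it suffices to rule out a maximizer with $l<h$. Let $\eta=2hl/(h+l)$. Since $\eta^2<hl$, the last constraint in \eqref{eq:relax} gives
\begin{equation}\label{eq:eta}
R(\eta)>\eta(1-hl)\ge2\,\frac{l\Pi_h+h\Pi_l}{h+l}.
\end{equation}

\textbf{Step 1. $\Pi_l>\Pi_h$ and $\eta>\bar p$.} Inequality \eqref{eq:J} now reads
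\begin{equation}\label{eq:Ju}
J\le R(h)+(h-l)\bigl(h^2-m(h)/l\bigr).
\end{equation}
If $h\le\bar p$, then $m(h)/h^3\ge m(\bar p)/\bar p^3\ge1$, so $J<R(h)\le R(\bar p)$. Hence $h>\bar p$.

Suppose that $\Pi_h\ge\Pi_l$, and let $p=\min\{h,p^*\}\ge\bar p$. Then $R(p)\ge R(\eta)>2\Pi_l\ge2m(p)$, contrary to the definition of $\bar p$. So $\Pi_l>\Pi_h$. Now \eqref{eq:eta} gives $R(\eta)>J\ge R(\bar p)$, and thus $\eta>\bar p$.

\textbf{Step 2. Bounds on the prices.} If $\Pi_h<h^2l$, lowering $h$ at fixed profits would preserve the incentive constraints and slacken the last constraint. So $\Pi_l>\Pi_h\ge h^2l$, and \eqref{eq:relax} yields $h^2+2hl<1$. Also, $\eta>2/5$ gives $l>1/4$. It follows that $h<4/5$ and $l<p^*<A$.

\textbf{Step 3. $h\le\tilde x(l)+\delta$.} Suppose not. Put $d=h-l$ and $B=\delta^2-\frac12\min\{d,\delta\}^2$. By \eqref{eq:relax} and \eqref{eq:poly},
\[
m(l)\le\Pi_h\le h\bigl(1-hl-L(l,h)\bigr)=\tilde\pi(h,l)+hB.
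\]
Choose $x=h-\delta$ if $d\le\delta$, and $x=\max\{\tilde x(l),l\}$ otherwise. In both cases $\tilde x(l)\le x\le h-\delta\le A$ and $l-x\le\delta$. So $m(l)\ge\tilde\pi(x,l)$ and $\tilde\pi_x(x,l)\le0$. By \eqref{eq:taylor}, we have a contradiction once we show
\[
\delta^2(1+l-x-h/2)>hB.
\]
There are three cases.
\begin{itemize}
\item If $d\le\min\{\delta,1/4\}$, then $3h^2-2hd<1$ gives $h<2/3$. Use $x\le l$ and $B\le\delta^2$.
\item If $1/4<d\le\delta$, then $B<\frac34\delta^2$. Use $x\le l$ and $h<4/5$.
\item If $d>\delta$, then $B=\frac12\delta^2$ and $x-l\le\max\{0,(1-2l)/3\}<1/6$. Use $h<4/5$.
\end{itemize}

\textbf{Step 4. Conclusion.} By Step 3, $m=\tilde m$ on $[l,h]$, so $m$ is convex there. By \eqref{eq:eta},
\[
R(\eta)>2\,\frac{l\,m(l)+h\,m(h)}{h+l}\ge2m\Bigl(\frac{l^2+h^2}{h+l}\Bigr)\ge2m(\eta).
\]
This contradicts $\eta>\bar p$. \qed

\subsection*{Proof of Theorem \ref{thm:uniform} when $s>s_1$}

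Now $A<0.7$. Contracts with both prices above $A$ earn at most $1/4$, which is less than the profits found below. We treat the other two kinds of contract in turn.

\paragraph{Contracts with $h\le A$.} Let $U(A)$ be their highest profit. For fixed $h$, the right side of \eqref{eq:Ju} is uniquely maximized over $l\le h$ at $l=\min\{h,\sqrt{m(h)/h}\}$. Its value there is $R(h)+(h^{3/2}-m(h)^{1/2})_+^2$.

If $A\le A_2$, then $m(h)\ge h^3$ for all $h\le A$. So $U(A)=R(A)$, attained only at the common price $A$.

If $A>A_2$, then $m(h_0)<h_0^3$ at $h_0=\min\{A,p^*\}$. The maximum of the bound therefore exceeds $R(h_0)$, and every maximizer has $l<h$ and $m(h)=hl^2$. Equality in \eqref{eq:Ju} requires demand $hl$ at price $l$ and demand $1-2hl$ at price $h$.

With $m$ held fixed, the derivative of the bound in $h$ is $1-3hl$. It cannot be negative, since lowering $h$ also weakly lowers $m$. So the expensive seller sells at least as much as the cheap one, and $\Pi_h>\Pi_l=m(h)\ge m(l)$. By Lemma \ref{lem:two}, the bound is attained. At $\alpha=1/2$ the demand difference would be $L(h,l)-L(l,h)<0$, so $\alpha>1/2$.

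\paragraph{Contracts with $l\le A<h$.} Put $N=1-l-L(l,h)$, so that $0\le N\le(1-l)(1-h)$. Profits are
\begin{equation}\label{eq:out}
\Pi_h=\alpha h\bigl(N+l(1-h)\bigr),\qquad \Pi_l=l(1-l)-\alpha lN.
\end{equation}
Let $W(A)$ be the maximum of their sum over $l\le A\le h\le1$ and $\alpha\in[0,1]$, subject to $\Pi_h\ge m(l)$ and $\Pi_l\ge m(h)$. Set $W=-\infty$ if nothing is feasible. Then $W$ is upper semicontinuous. At $h=A$, true profits are at least those in \eqref{eq:out}, so such points yield at most $U(A)$.

Both $J$ and $\Pi_h$ increase with $\alpha$, and $\Pi_l\le m(h)$ at $\alpha=1$. Hence $\Pi_l=m(h)$ at every maximizer. Moreover,
\begin{equation}\label{eq:outbound}
J\le l(1-l)+\alpha(1-h)\bigl(h-l(1-l)\bigr)\le h\bigl(1-h+l(1-l)\bigr).
\end{equation}

\begin{claim}\label{cl:high}
If $0.53\le A\le0.7$, then $W(A)<0.381<R(0.53)$.
\end{claim}

\begin{proof}
We bound $J+\Pi_l-m(h)$, which is at least $J$ and is affine in $\alpha$. At $\alpha=0$ it is at most $1/2-h/4<0.37$. At $\alpha=1$ it equals
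\[
\Psi=h(1-hl)+(2l-h)L(l,h)-m(h).
\]
If $2l<h$, then $\Pi_l\le m(h)$ and \eqref{eq:outbound} give $\Psi\le h(1-h/2-h^2/4)\le10/27$.

Otherwise put $z=h-0.6$ and $y=1/2-l$. As $\delta\ge0.3$ and $(z+0.2)^2-0.09\le2z^2$, formula \eqref{eq:poly} gives $m(h)\ge0.4\tilde L(0.4,h)-0.4z^2$. Using $L\le\tilde L$ and expanding,
\[
\Psi\le0.374+(s-0.065)z+(2s-0.05)y-0.6z^2-\tfrac12yz-(2.5h+1-l)y^2.
\]
The last three terms sum to at most $-0.35z^2-1.5y^2$. Since $0.045\le s\le0.1105$,
\[
\Psi\le0.374+0.046^2/1.4+0.171^2/6<0.381.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:low}
If $A\le4/9$ and $c=A(1-A)$, then $W(A)\ge0.192+0.68c>R(A)$.
\end{claim}

\begin{proof}
The contract $(3/5,A,4/5)$ gives $\Pi_h=0.192$ and $\Pi_l=0.68c$. By \eqref{eq:atA},
\[
m(A)\le m(3/5)\le0.6c+c^2/3.7<0.68c<0.192,
\]
so it is implementable. Finally, $R(A)\le13c/9<0.192+0.68c$ because $c\le1/4$.
\end{proof}

\begin{claim}\label{cl:cross}
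If $4/9\le A\le0.53$ and $W(A)\ge R(A)$, then $W-R$ is strictly larger at all points slightly below $A$.
\end{claim}

\begin{proof}
Take a maximizer $(h,l,\alpha)$. By \eqref{eq:outbound}, $h(1.25-h)\ge R(A)$. On the other hand,
\[
R(A)-(1.26-A)(A-0.01)=0.0126-0.02A-A(A-\tfrac12)^2>0.
\]
So $h<1.26-A$. Also $l>0.26$, since otherwise \eqref{eq:outbound} gives $J\le1.1924^2/4<R(4/9)$. Thus $h-l<\delta$.

The signs of $\tilde\pi_x(0.32,h)=0.0136+0.36h-s$ and $\tilde\pi_x(0.4,h)=0.2h-0.06-s$ show that $x:=\tilde x(h)$ lies in $(0.32,0.4)$. So $L(l,h)=\tilde L(l,h)$ and $m(h)=\tilde m(h)$, here and nearby. By \eqref{eq:mA} and the bound on the slope of $m$,
\[
m(h)+m(l)\le2m(A)+\frac{h-A}4\le0.315+\frac{A^4}{2-A}<R(A).
\]
The last inequality compares a convex function with a concave one and holds at both endpoints. So the expensive seller's constraint is slack.

We may therefore vary $A$ slightly, keeping $h$ fixed and choosing $\alpha$ so that $\Pi_l=m(h)$. Profit is then
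\[
J=l(1-l)+\bigl(l(1-l)-m(h)\bigr)\Bigl[\frac{h-l}{l}+\frac{h(1-h)}N\Bigr].
\]
It suffices to show $dJ/dA<R'(A)=1-3A^2$.

If $l<A$, keep $l$ fixed. From $dN/dA=-\delta$ and $dm(h)/dA=\delta x$,
\[
\frac{dJ}{dA}=\delta\Bigl[\frac{(\alpha l-x)h(1-h)}N-\frac{x(h-l)}l\Bigr]\le\frac{\delta h(l-0.32)(1-h)}N.
\]
Now $N=\delta(1-h-A+l)+(A-l)\bigl(1-h-\frac12(A-l)\bigr)\ge\delta(1-h-A+l)>0$. Since $1-h>A-0.32$, we also have $(l-0.32)(1-h)\le(A-0.32)(1-h-A+l)$. Hence
\[
dJ/dA\le(1.26-A)(A-0.32)\le0.1533<0.1573\le R'(A).
\]

If $l=A$, move $l$ with $A$. With $c=A(1-A)$, we have $J=h+m(h)-hm(h)/c$ and $m(h)\le c$. So
\[
\frac{dJ}{dA}=\Bigl(1-\frac hc\Bigr)\delta x+\frac{hm(h)(1-2A)}{c^2}\le3.34\,(1-2A)_+<R'(A).\qedhere
\]
\end{proof}

\paragraph{Comparison.} Let $A_3$ be the largest point of $[4/9,0.53]$ with $W\ge R$. It exists by Claim \ref{cl:low} and upper semicontinuity. By Claim \ref{cl:high}, $A_3<0.53<A_2$, and $W<U$ whenever $A>A_3$.

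For $4/9\le A<A_3$, Claim \ref{cl:cross} shows that $W-R$ attains its maximum on $[A,A_3]$ only at $A$. With Claim \ref{cl:low}, this gives $W>U=R$ for every $A<A_3$, and hence $h>A$ at the optimum.

At $A_3$ we have $W=R$. Otherwise the maximizer would have $h>A_3$, and the same prices would beat $R$ slightly above $A_3$. The maximizer still has $h>A_3$. Indeed, $h=A_3$ would force $l=A_3$ and, by \eqref{eq:mA}, $\alpha<1$, so that true profit would exceed $U$. Put $s_3=V(A_3)$.

For uniform $F$, $q_A=(1+A-A^2)/2$, and \eqref{eq:fb} becomes $2A^3-A^2-3A+1\ge0$. On $(0,1)$ this holds exactly when $A\le A_4=0.321\ldots$. Put $s_4=V(A_4)$. Proposition \ref{prop:fb} gives part 5 and the statement on the first best.

Finally, for $A_4<A\le A_3$ we have $W>0.33$, by Claim \ref{cl:low} or by $W\ge R(4/9)$. If $\alpha\le1/2$, then \eqref{eq:outbound} gives $J\le1/4+9/128<0.33$. So $\alpha>1/2$ in part 4. \qed

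\subsection*{Contracts with One Cheaper Seller}

The remaining proofs use the following construction, valid for all $n\ge2$. Fix $p\in(0,1)$ with $p\ne A$, and fix $\theta\ge0$. Seller 1 charges $q-\eps$, and the others charge $q=p+\theta\eps$. Seller 1 is ranked either first or last, and the others are ordered uniformly at random.

As $\eps\to0$, seller 1's demand in last place tends to $L(p,p)<\rho(p)/(np)$. Its demand in first place tends to $S(A)+\int_p^AF^{n-1}f$ if $p<A$, and to $S(p)$ if $p>A$. Both exceed $\rho(p)/(np)$. So the platform can give seller 1 any demand $d_1$ near $\rho(p)/(np)$, and the other sellers share the remaining profit equally.

If $p<A$, total demand is $1-F(q)^{n-1}F(q-\eps)$, so
\begin{equation}\label{eq:tilt1}
J=R(q)+\eps\bigl(pF(p)^{n-1}f(p)-d_1\bigr)+o(\eps).
\end{equation}
If $p>A$, only the first seller is inspected. In either case, if seller 1's profit tends to $\rho(p)/n$, then
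\begin{equation}\label{eq:tilt2}
J=\rho(p)+(\theta-1/n)\rho'(p)\,\eps+o(\eps).
\end{equation}

A deviation by seller 1 yields at most $m(q)$. Any other deviator can be ranked last, with seller 1 first. Let $m_\eps(q)$ be its highest profit under that ranking. By Lemma \ref{lem:last}, $m_\eps(q)\le m(q)$.

\begin{lemma}\label{lem:slack}
If $p^*<A$ and $nm(p^*)<R(p^*)$, some implementable contract with one cheaper seller earns more than $R(p^*)$.
\end{lemma}

\begin{proof}
Take $p=p^*$ and $\theta=0$. Fix $d_1$ slightly below $(1-F(p^*)^n)/n=p^*F(p^*)^{n-1}f(p^*)$. For small $\eps$, every seller earns more than $m(p^*)$, and $J>R(p^*)$ by \eqref{eq:tilt1}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:two}}

Part 2 follows from Lemma \ref{lem:slack}, since $\rho\le R(p^*)$.

\paragraph{Part 1.} Let $\Gamma(q)=q(2m(q)-R(q))$. Multiplying $m(l)/h+m(h)/l\le Q$ by $2hl$, we find that \eqref{eq:relax} implies
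\begin{equation}\label{eq:Gamma}
\Gamma(h)+\Gamma(l)+(h-l)^2-\bigl(hF(h)-lF(l)\bigr)^2\le0.
\end{equation}
Take a sequence $s\to0$ and solutions of \eqref{eq:relax} with $h\le1$ and $J\ge R(\bar p)$. Pass to a subsequence along which $(h,l,\bar p)\to(h_0,l_0,p_1)$. We show that eventually $h=l=\bar p<A$. Both sellers then earn $R(\bar p)/2$, so $\alpha=1/2$.

\textbf{Step 1. The limit.} Since $0\le D^0-L\le S(A)$, the function $m$ converges uniformly to $\max_xxD^0(x,\cdot)$. Because $Q=D^0(h,l)+D^0(l,h)$, condition \eqref{eq:relax} makes $h_0$ and $l_0$ positive mutual best replies under $D^0$.

Now $D^0(x,q)=\E S(x+(u-q)_+)$. So $-D^0_x/D^0\ge f(x)/S(x)$, strictly if $q<1$, and hence $h_0<p^m$. On $(0,p^m)$ the derivative of $uF(u)$ lies in $(0,1)$, and the limit of $\Gamma$ is nonnegative. Thus \eqref{eq:Gamma} forces $h_0=l_0=:p_0$.

The same argument gives $p_1<p^m$. Since $R(p_0)\ge R(p_1)$, we have $p_0\ge p_1$.

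\textbf{Step 2. $\Gamma$ is almost flat and almost convex.} For $q$ near $p_0$ and $s$ small, all best deviations are near $p_0$. So $\Gamma(q)$ is the maximum, over $\Delta$ in an arbitrarily small fixed interval around zero, of
\[
q\Bigl[2(q-\Delta)\int_q^\infty\omega_\Delta(v)\,dv-R(q)\Bigr].
\]
The integral has derivative $-F(q)f(q-\Delta)$ in $q$. The displayed function and its first two derivatives in $q$ therefore tend to zero uniformly near $p_0$ as $(\Delta,s)\to0$. Hence, for any $\zeta>0$, there is an interval around $p_0$ on which, for small $s$, $\Gamma$ is $\zeta$-Lipschitz and $\Gamma(q)+\zeta q^2$ is convex.

\textbf{Step 3. Comparison.} Write $h=p+\eps$ and $l=p-\eps$. The last two terms of \eqref{eq:Gamma} sum to at least $4k\eps^2$, for a constant $k>0$ independent of $\zeta$. For $\zeta\le k$, Step 2 gives $\Gamma(p)\le-k\eps^2$. So $p\le\bar p$, which shows $p_1=p_0$. Since $\Gamma(\bar p)=0$,
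\[
k\eps^2\le-\Gamma(p)\le\zeta(\bar p-p).
\]
We have $Q(h,l)=Q(p,p)+O(\eps^2)$ and $m(h)/l\ge m(p)/p$. So \eqref{eq:J} gives
\[
J\le pQ(h,l)+\eps\Bigl(Q(h,l)-\frac{2m(h)}l\Bigr)\le R(p)+O(\eps^2)-\frac{\eps\Gamma(p)}{p^2}\le R(p)+C\zeta(\bar p-p),
\]
where $C$ does not depend on $\zeta$. Choose $\zeta$ with $C\zeta<R'(p_0)$. Then $J\ge R(\bar p)$ eventually forces $p=\bar p$, and hence $\eps=0$.

\paragraph{Part 3.} Start with $F(u)=1-e^{2-u}$ on $[2,\infty)$ and $A=2+\frac12\log3>2.54$. The price $p^*$ solves $F(p)=1/(2p-1)$, so $2.32<p^*<2.33$ and $R(p^*)<2.15$.

As in Lemma \ref{lem:m}, best deviations are at most $p^m=2$. For $x\le2\le q$, we have $L(x,q)=1-\frac23e^{x-q}$. The best deviation therefore solves $x+\log\frac{2(1+x)}3=q$, when this root is at most $2$, and earns $x^2/(1+x)$. For $q=2$, $2.32$ and $2.4$, the roots lie in $(1.49,1.50)$, $(1.72,1.73)$ and $(1.78,1.79)$. Thus
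\[
m(2)<0.9,\qquad m(p^*)>1.08,\qquad m(2.4)<1.15.
\]
The middle inequality gives $2m(p^*)>R(p^*)$, so $\bar p<p^*$.

Now take $h=2.4$ and $l=2$, so that $Q=1$, and assign demands $0.4$ and $0.6$. Then $\Pi_h=0.96>m(l)$ and $\Pi_l=1.2>m(h)$. By Lemma \ref{lem:two} the contract is implementable, and it earns $2.16>R(p^*)$.

To meet Assumption \ref{as}, add independent $\mathcal N(0,k^{-2})$ noise to $u$, condition on $(0,k)$, and choose $s$ so that $A$ is unchanged. The new density is smooth, positive and log-concave, and the distribution converges to $F$ in total variation. So $L$, $m$ and $Q$ converge uniformly. The single-peaked functions $R$ converge locally uniformly, so $p^*$ and $R(p^*)$ converge too. With demands $0.4$ and $Q-0.4$, all the strict inequalities persist for large $k$. Dividing values, prices and $s$ by $k$ gives support $[0,1]$. \qed

\subsection*{Proof of Theorem \ref{thm:many}}

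\begin{lemma}[Dispersion Strengthens Punishment]\label{lem:key}
Let $n\ge3$ and $p\in(0,1)$. Suppose that $nm(p)=\rho(p)$ and that some best deviation is below $p$. There are numbers $M$ and $\gamma$ with $(n-1)\gamma>M$ such that, for each $\theta\ge0$ and $q=p+\theta\eps$,
\begin{equation}\label{eq:key}
m(q)\le m(p)+\theta M\eps+o(\eps),\qquad m_\eps(q)\le m(p)+(\theta M-\gamma)\eps+o(\eps).
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m(p)$, and identify a deviation with its discount $\Delta$. Since $q\ge p$, a deviation with positive profit lies in the compact set $K=\{\Delta\le1:b(\Delta)\ge p\}$. By Lemma \ref{lem:last}, it earns
\[
\pi(\Delta,q,\eps)=(q-\Delta)\int_q^\infty\omega_\Delta(v)\,\frac{F(\min\{v,b\}-\eps)}{F(\min\{v,b\})}\,dv,
\]
where the last argument is zero for seller 1. This function is continuous. It therefore suffices to bound it along sequences $\eps\to0$ and $\Delta_\eps\in K$ that converge to a best deviation at $p$.

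For $\Delta\in K$ and $x=p-\Delta>0$, define
\[
g_j(\Delta)=x\int_p^\infty r(\min\{v,b_j\})\,\omega_\Delta(v)\,dv,\qquad g=g_{n-2}.
\]
Then $g_0\le\dots\le g_{n-2}$. If $\Delta>0$ and $b(\Delta)<1$, then $g_0<g$, because $n\ge3$ gives $b<b_0$. The function $g$ is continuous on $\{b\le1\}$.

Let $\Delta^*>0$ be the largest discount among the best deviations. By Lemma \ref{lem:m}, $b(\Delta^*)\le1$. Steps 1--4 treat the case $b(\Delta^*)>p$.

\textbf{Step 1. Comparing best deviations.} At a best deviation,
\begin{equation}\label{eq:M}
\partial_q\pi(\Delta,p,0)=m/x-xf(x)F(p)^{n-1}.
\end{equation}
By \eqref{eq:uf} and Lemma \ref{lem:m}, this is largest at $\Delta^*$. Let $M$ be its value there. As $\partial_q\pi$ is continuous near these points, the first bound in \eqref{eq:key} follows.

For $\Delta'>\Delta$, the ratio $\omega_{\Delta'}(v)/\omega_\Delta(v)$ is nondecreasing in $v\ge p$, since this is true factor by factor. At a best deviation, $g/m$ is the mean of $r(\min\{v,b\})$ under the density proportional to $\omega_\Delta$ on $[p,\infty)$. The integrand is nonincreasing in $v$ and in $b$. Hence, among best deviations, $g$ is smallest at $\Delta^*$.

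\textbf{Step 2. A first-order condition.} Reduce the discount from $\Delta^*$ by a small $t>0$. The indicator in \eqref{eq:Lu} stays equal to one, and by Lemma \ref{lem:last} each argument of $F$ falls by at most $t$. With $x=p-\Delta^*$, profit therefore changes by at least
\[
t\Bigl[m/x-xf(x)F(p)^{n-1}-\sum_jg_j(\Delta^*)\Bigr]+o(t).
\]
The change cannot be positive, so
\begin{equation}\label{eq:foc}
M\le\sum_jg_j(\Delta^*).
\end{equation}

\textbf{Step 3. The case $b(\Delta^*)<1$.} Along any sequence with $b(\Delta_\eps)\le1$, inequality \eqref{eq:super} and Step 1 give
\begin{equation}\label{eq:smooth}
\pi(\Delta_\eps,q,\eps)\le m+\bigl(\theta M-g(\Delta^*)\bigr)\eps+o(\eps).
\end{equation}
If $b(\Delta^*)<1$, this covers all sequences. Take $\gamma=g(\Delta^*)$. By \eqref{eq:foc}, $M<(n-1)\gamma$.

\textbf{Step 4. The case $b(\Delta^*)=1$.} Evaluate $x$ and the $g_j$ at $\Delta^*$. For $j<n-2$ we have $b_j>1$, so $g_j=g_0$. Also $g-g_0=xr(1)S(1-\Delta^*)$. Profit is bounded above by the frictionless profit
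\[
\pi^0(\Delta,q,\eps)=(q-\Delta)\int_q^\infty F(v-\eps)F(v)^{n-2}f(v-\Delta)\,dv,
\]
which is continuously differentiable near $(\Delta^*,p,0)$. At that point its value is $m$ and its gradient is $(-\kappa,M,-g_0)$, where $\kappa=M-(n-1)g_0$. Lemma \ref{lem:m} gives $\kappa>0$, and \eqref{eq:foc} gives $g-g_0\ge\kappa$.

Take $\gamma=g_0+\kappa$. Then $\gamma\le g$ and $(n-1)\gamma-M=(n-2)\kappa>0$. Sequences with $\Delta_\eps\le\Delta^*$ are covered by \eqref{eq:smooth}.

Suppose instead that $\Delta_\eps=\Delta^*+\tau$, with $\tau>0$ and $\tau\to0$. Then $b(\Delta_\eps)\le1+\tau$. For $v>1+\eps$, the first rival's factor is at most $F(1+\tau-\eps)$ in $\pi$ and equals one in $\pi^0$. Consequently,
\begin{align*}
\pi&\le\pi^0-(\eps-\tau)_+(g-g_0)+o(\eps)\\
&\le m+(\theta M-g_0)\eps-(\kappa-o(1))\max\{\tau,\eps\}\\
&\le m+(\theta M-\gamma)\eps+o(\eps).
\end{align*}

\textbf{Step 5. The case $b(\Delta^*)=p$.} Now $\Delta^*=\min K$ is the only best deviation. Consider a price $x$ that sells against $q$, and put $\Delta=p-x$. By Lemma \ref{lem:last}, $b_j(q-x)\le b_j(\Delta)+\theta\eps$, so $\Delta\in K$. By \eqref{eq:Lu} and \eqref{eq:super}, the profit is at most
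\[
x\int_p^\infty\omega_\Delta(v)\exp\Bigl(\theta\eps\sum_jr(\min\{v,b_j\})-\eps\,r(\min\{v,b\})\Bigr)dv,
\]
without the last term in the exponent for seller 1. Each $g_j$ is upper semicontinuous, because $r$ is. The function $g$ is continuous at $\Delta^*$, because $b(\Delta^*)<1$. So \eqref{eq:key} holds with $M=\sum_jg_j(\Delta^*)$ and $\gamma=g(\Delta^*)$, and again $M<(n-1)\gamma$.
\end{proof}

We now prove the theorem. Let $p$ be a best common price outside cases (a)--(c).

If $p=A$, then $A>p^*$. Since $m$ is nondecreasing on $(0,A]$, the price $p^*$ would be implementable and more profitable. So $p\ne A$. If $\rho'(p)=0$, then $p=p^*<A$ and $nm(p^*)<R(p^*)$, so Lemma \ref{lem:slack} applies. Assume from now on that $\rho'(p)\ne0$. Continuity of $m$ then forces $nm(p)=\rho(p)$.

\textbf{Some best deviation is below $p$.} Suppose not. A last-ranked seller with $x\ge p$ sells only if $x\le A$, so $p<A$. As $pL(p,p)<R(p)/n$, every best deviation $x$ satisfies $p<x\le p^m$. In particular, $R'(p)>0$. By \eqref{eq:uf}, the derivative \eqref{eq:M} at each best deviation is strictly less than
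\[
m(p)/p-pf(p)F(p)^{n-1}=R'(p)/n.
\]
By the compactness argument in Lemma \ref{lem:key}, a slightly higher common price is implementable. It is also more profitable, a contradiction.

\textbf{The improvement.} Take $M$ and $\gamma$ from Lemma \ref{lem:key}. Choose $\theta$ near $1/n$ and $\zeta>0$ such that
\[
(\theta-1/n)\rho'(p)>0,\qquad n\theta M+\zeta<(n-1)\gamma.
\]
Give seller 1 the profit $m(p)+(\theta M+\zeta)\eps$, which exceeds $m(q)$ for small $\eps$. By \eqref{eq:tilt2}, $J>\rho(p)=nm(p)$. Each other seller thus earns more than
\[
m(p)-\frac{\theta M+\zeta}{n-1}\,\eps,
\]
which exceeds $m_\eps(q)$ for small $\eps$ by \eqref{eq:key}. The contract is implementable and earns more than every common price.

\textbf{Case (c) arises at most once.} Suppose that it holds at $s$ and at some $s'<s$. Take a best deviation against $p^*$ at $s$. By Lemma \ref{lem:m}, it has $b\le1$. At $s'$ all thresholds are strictly higher, so this deviation earns at least $R(p^*)/n$ and is still a best deviation. If $b<1$ at $s$, it earns strictly more at $s'$, which is impossible. If $b=1$ at $s$, then $b>1$ at $s'$, contrary to Lemma \ref{lem:m}.

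Finally, $s<V(p^*)$ means $A>p^*>p^m$, which excludes cases (a) and (b). \qed

\end{document}
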